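\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dv}{div}

\title{Lyapunov--Schmidt reduction and multi-bump solutions\\ for $p$-Laplacian problems in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finite-dimensional reduction for the quasilinear elliptic equation
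\[
-\Delta_p u+W(x)u^{p-1}=g(u)\qquad\text{in }\R^N,
\]
where $1<p<N$ and $g$ is either a subcritical power or the double power $u^{q-1}-u^{l-1}$, $p<q<l$.
The reduction holds near sums of groundstates, with constants independent of the number of bumps, and the reduced energy is strictly subadditive.
We deduce, for all $1<p<N$, existence and local uniqueness of multi-peak semiclassical states at nondegenerate critical points of the potential, existence of clusters at local maxima, and existence of infinitely many positive solutions for slowly decaying potentials which are either close to a constant or radial.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with positive solutions of
\begin{equation}\tag{$P_W$}\label{PW}
-\Delta_p u+W(x)u^{p-1}=g(u)\qquad\text{in }\R^N,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, $1<p<N$, and $W$ is continuous and bounded between two positive constants. The nonlinearity is one of
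\begin{align}
g(s)&=s^{q-1}-s^{l-1},&&p<q<l,\tag{$g_1$}\label{g1}\\
g(s)&=s^{q-1},&&p<q<p^*:=\tfrac{pN}{N-p}.\tag{$g_2$}\label{g2}
\end{align}
Solutions are weak solutions in $W^{1,p}(\R^N)\cap L^\infty(\R^N)$. The associated energy is
\[
\cE_W(u):=\int_{\R^N}\Big(\frac1p|\nabla u|^p+\frac1pWu^p-G(u)\Big)dx,\qquad G(s):=\int_0^sg .
\]

When $W$ is a constant $\eps$, the equation becomes
\begin{equation}\tag{$P_\eps$}\label{Pe}
-\Delta_pu=f(u):=g(u)-\eps u^{p-1}\qquad\text{in }\R^N.
\end{equation}
Set $F(s):=\int_0^sf$. By a \emph{groundstate} we mean a positive, radial, nonincreasing solution $U$ of \eqref{Pe} which minimises $\int|\nabla u|^p$ under the constraint $\int F(u)=\int F(U)$. In case \eqref{g1}, $f$ is truncated above $1$ in this problem. Adapting the method of Berestycki and Lions \cite{BL}, Albalawi, Mercuri and Moroz \cite[Theorem 3.2 and Section 7]{AMM} showed that groundstates exist for $0<\eps<\eps_*$, where $\eps_*<\infty$ in case \eqref{g1} and $\eps_*=\infty$ in case \eqref{g2}. They then described their behaviour as $\eps\to0$.

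The analysis in \cite{AMM} is variational, and its authors point out why: for $p\ne2$ the Lyapunov--Schmidt method, as presented in \cite{AM}, cannot be applied directly. For $p<2$ the energy is not twice differentiable. For $p>2$ its second derivative controls only a weighted $W^{1,2}$ norm, which is too weak to bound the remainder.

For $p=2$, much of what is known about \eqref{PW} rests on that method. Floer and Weinstein \cite{FW} and Oh \cite{Oh} used it to construct semiclassical states concentrating at nondegenerate critical points of the potential. Grossi \cite{Gr} and Cao and Heinz \cite{CH} proved that these states are unique. Kang and Wei \cite{KW} found clusters of interacting peaks at local maxima. Wei and Yan \cite{WY} found infinitely many positive solutions for radial, slowly decaying potentials. For small potentials without symmetry this conclusion is due to Cerami, Passaseo and Solimini \cite{CPS}, and a proof by reduction was given by Ao and Wei \cite{AW}.

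For $p\neq2$, multi-peak solutions at potential wells have been obtained by penalisation, see Giacomini and Squassina \cite{GS}. Such arguments give no uniqueness. The linearised $p$-Laplacian has been studied in weighted spaces by Aftalion and Pacella \cite{AP} and by Damascelli and Sciunzi \cite{DS}, and at the Sobolev optimisers by Pistoia and Vaira \cite{PV}. Closest to our approach are the reductions used to compute critical groups on bounded domains \cite{CV,CDV}, and the perturbed spectral gap estimate of Figalli and Zhang \cite{FZ}. To our knowledge, a multi-bump reduction for \eqref{PW} has not been available when $p\ne2$.

We construct such a reduction for all $1<p<N$ (Theorem \ref{t:red}), and derive from it counterparts of the semilinear theorems listed above. The construction has three steps.

First, we never expand the equation around a groundstate. The difference of two solutions $u,v$ satisfies an \emph{exact} linear equation, with coefficients of size $(|\nabla u|+|\nabla v|)^{p-2}$. We show that its quadratic form is coercive, up to $N+1$ directions for each bump, in a norm which depends on the pair $(u,v)$. The use of such a norm is inspired by \cite{FZ}. No remainder term appears.

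Second, this coercivity gives injectivity, and an injective compact perturbation of the identity has odd degree. This replaces the contraction principle.

Third, the equation remains nonlinear in the tails, so the interaction of bumps cannot be computed by adding them. We use their pointwise maximum instead. The identity
\begin{equation}\label{lattice}
\cE_W(\max\{u,v\})=\cE_W(u)+\cE_W(v)-\cE_W(\min\{u,v\})
\end{equation}
then gives the sign of the interaction without any asymptotic expansion.

\subsection*{Notation}
$B_r(x)$ is the open ball and $B_r=B_r(0)$. Integrals without a domain are over $\R^N$. The letters $c,C$ denote positive constants which may change from line to line, and $a\sim b$ means $ca\le b\le Ca$. For a symmetric bilinear form we write $Q(\phi)=Q(\phi,\phi)$. Finally, $p'=p/(p-1)$.

\section{Main results}

\subsection{Nondegeneracy of groundstates}

Let $U$ be a groundstate and $\cO:=\{\nabla U\ne0\}$. For $p>2$ we allow $U$ to be constant on a ball. Let $H$ be the Hilbert space of all $\phi\in W^{1,2}_{loc}(\cO)$ with
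\[
\|\phi\|_H^2:=\int_\cO|\nabla U|^{p-2}|\nabla\phi|^2+U^{p-2}\phi^2<\infty .
\]
Put $a(\xi):=|\xi|^{p-2}\xi$ and $A:=Da(\nabla U)$, and define on $H$ the bounded form
\[
Q(\phi,\zeta):=\int_\cO A\nabla\phi\cdot\nabla\zeta-f'(U)\phi\zeta .
\]

\begin{theorem}\label{t:nondeg}
Let $1<p<N$ and $0<\eps<\eps_*$. For every groundstate $U$ of \eqref{Pe}, the form $Q$ has Morse index one and its kernel is spanned by $\partial_1U,\dots,\partial_NU$.
\end{theorem}

For $p=2$ this is known, see \cite{Kw,McL,LRN}. Our proof adapts the oscillation argument of those papers.

\subsection{Finite-dimensional reduction}

Fix a finite set $\cU$ of groundstates, possibly with different values of $\eps$, and an interval $[w_0,w_1]\subset(0,\infty)$ containing these values. A \emph{configuration} is a tuple $y=(y_1,\dots,y_k)$ of points of $\R^N$, where each $y_j$ is labelled by a groundstate $U_j\in\cU$ with parameter $\eps_j$. We call $y$ \emph{$L$-admissible} for $W$ if
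\[
|y_i-y_j|>L\quad(i\ne j),\qquad |W-\eps_j|<1/L\quad\text{on }\overline{B_L(y_j)}.
\]
For fixed $k$ and fixed labels, these configurations form an open subset of $\R^{kN}$. The central result of the paper is the following.

\begin{theorem}\label{t:red}
Let $1<p<N$. There are $L,C,\theta>0$, depending only on $N,p,g,\cU,w_0,w_1$ and not on $k$, with the following property. Let $W$ be continuous with $w_0\le W\le w_1$. To every $L$-admissible configuration $y$ one can associate a positive function $u_y\in W^{1,p}(\R^N)\cap C^1(\R^N)$, depending continuously on $y$, such that the following hold for $\Phi(y):=\cE_W(u_y)$.
\begin{itemize}
\item[(i)] $\Phi$ is of class $C^1$, and $u_y$ solves \eqref{PW} if and only if $\nabla\Phi(y)=0$.
\item[(ii)] If $u$ is a positive solution of \eqref{PW} and $\|u-\sum_jU_j(\cdot-\bar y_j)\|_\infty\le\theta$ for some $2L$-admissible $\bar y$, then $u=u_y$ for a critical point $y$ of $\Phi$.
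\item[(iii)] If $y$ is $L'$-admissible and $L'\to\infty$, then $\|u_y-\sum_jU_j(\cdot-y_j)\|_\infty\to0$, uniformly in $k$, $y$ and $W$.
\item[(iv)] If $y$ is split into two nonempty configurations $y'$ and $y''$ at distance $d$ from each other, and $y''$ has $k''$ points, then
\begin{equation}\label{attract}
C^{-1}e^{-Cd}\le\Phi(y')+\Phi(y'')-\Phi(y)\le Ck''e^{-d/C}.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Semiclassical states}

Let $V$ be continuous with $0<\inf V\le\sup V<\infty$, and consider, for small $h>0$,
\begin{equation}\tag{$S_h$}\label{Sh}
-h^p\Delta_pu+V(x)u^{p-1}=g(u)\qquad\text{in }\R^N.
\end{equation}

\begin{theorem}\label{t:peaks}
Let $1<p<N$ and let $P_1,\dots,P_k$ be distinct points near which $V$ is $C^1$. Assume that each $P_j$ is an isolated zero of $\nabla V$ with nonzero local degree, and that $V(P_j)<\eps_*$. Let $U_j$ be a groundstate with $\eps=V(P_j)$.
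\begin{itemize}
\item[(i)] For every $\eta>0$ and all small $h$, equation \eqref{Sh} has a positive solution $u$ such that, for some points $x_1,\dots,x_k$,
\begin{equation}\label{peaks}
\max_j|x_j-P_j|+\Big\|u-\sum_jU_j\Big(\frac{\cdot-x_j}{h}\Big)\Big\|_\infty\le\eta .
\end{equation}
\item[(ii)] If $V$ is $C^2$ near each $P_j$ and $\det D^2V(P_j)\ne0$, then there is $\eta>0$ such that, for all small $h$, this solution is unique.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:cluster}
Let $1<p<N$ and let $\Lambda$ be a bounded open set with $\max_{\partial\Lambda}V<\eps:=\max_{\overline\Lambda}V<\eps_*$. Let $U$ be a groundstate of \eqref{Pe}. For every $k\ge1$ and all small $h$, there are points $x_1^h,\dots,x_k^h\in\Lambda$ and a positive solution $u_h$ of \eqref{Sh} such that, as $h\to0$,
\[
V(x_j^h)\to\eps,\qquad\frac{|x^h_i-x^h_j|}{h}\to\infty\quad(i\ne j),\qquad
\Big\|u_h-\sum_jU\Big(\frac{\cdot-x^h_j}{h}\Big)\Big\|_\infty\to0 .
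\]
\end{theorem}

\subsection{Slowly decaying potentials}

\begin{theorem}\label{t:infinite}
Let $1<p<N$ and $0<\eps<\eps_*$. There is $\delta_*>0$ with the following property. Let $W$ be continuous and positive, and assume that, as $|x|\to\infty$,
\begin{equation}\label{slow}
W(x)\to\eps,\qquad e^{\mu|x|}(W(x)-\eps)\to+\infty\quad\text{for every }\mu>0 .
\end{equation}
\begin{itemize}
\item[(i)] If $\|W-\eps\|_\infty\le\delta_*$, then \eqref{PW} has a positive $k$-bump solution for every $k\ge1$.
\item[(ii)] If $W$ is radial, then \eqref{PW} has a positive $k$-bump solution for every large $k$, with bumps at the vertices of a regular polygon.
\end{itemize}
Here a $k$-bump solution is a solution $u_y$ for which $y$ has $k$ points. In both cases \eqref{PW} has infinitely many positive solutions.
\end{theorem}

\begin{remark}
By Serrin and Tang \cite{ST}, the groundstate is unique in case \eqref{g2}, and in case \eqref{g1} when $p\le2$. We neither prove nor use uniqueness in the remaining case: all statements hold for each choice of groundstates. The zero mass case $\eps=0$ is not treated here.
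\end{remark}

\subsection{Organisation of the paper}
Section \ref{s:nondeg} contains the proof of Theorem \ref{t:nondeg}. In Section \ref{s:secant} we prove the coercivity estimate for differences of solutions, and in Section \ref{s:red} we construct the reduction. Sections \ref{s:semi} and \ref{s:inf} contain the applications. The standard facts that we use are stated in the Appendix.

\section{Proof of Theorem \ref{t:nondeg}: nondegeneracy}\label{s:nondeg}

\subsection{Shape of the groundstates}

Set $m(s):=f(s)/s^{p-1}$. In case \eqref{g1}, $m'$ is first positive and then negative, and $m$ has two simple zeros $b<b'<1$. In case \eqref{g2}, $m'>0$, $m$ has one zero $b$, and we put $b'=\infty$. Writing $U=U(r)$, we have
\begin{equation}\label{flux}
r^{N-1}|U'(r)|^{p-1}=\int_0^rs^{N-1}f(U(s))\,ds .
\end{equation}
In particular $f(U(0))\ge0$, so $U\le b'$.

\begin{lemma}\label{l:shape}
There is $r_0\ge0$ such that $\cO=\{|x|>r_0\}$, and one of the following holds:
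\begin{itemize}
\item[(a)] $f(U(0))>0$, $r_0=0$, and $|U'(r)|\sim r^{1/(p-1)}$ near $0$;
\item[(b)] $p>2$, $U(0)=b'$, and $|U'(r)|^{p-2}\le C(r-r_0)^2$ for $r>r_0$.
\end{itemize}
Moreover, $|U'|\sim U$ at infinity, so $U$ decays exponentially.
\end{lemma}

\begin{proof}
The function $\mathcal H=\frac1{p'}|U'|^p+F(U)$ satisfies $\mathcal H'=-\frac{N-1}r|U'|^p$ and tends to $0$ at infinity. Hence $\mathcal H>0$. If $U'(r)=0$, then $F(U(r))>0$, so $U(r)>b$ and $f(U)\ge0$ on $[0,r]$. By \eqref{flux}, $U'=0$ on $[0,r]$. This proves the first claim.

If $f(U(0))>0$, then (a) follows from \eqref{flux}. Otherwise $U(0)=b'$. Then $\mathcal H\le F(b')$ shows that $z=b'-U$ satisfies $z'\le Cz^{2/p}$, while $z(r_0)=0$ and $z>0$ for $r>r_0$. This forces $p>2$ and $z^{1-2/p}\le C(r-r_0)$, which gives (b).

For large $r$, $\mathcal H>0$ gives $|U'|\ge cU$, so $U(s)\le U(r)e^{-c(s-r)}$ for $s>r$. The limit of \eqref{flux} at infinity must then be zero. Hence
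\[
r^{N-1}|U'|^{p-1}=\int_r^\infty s^{N-1}|f(U)|\,ds\le Cr^{N-1}U(r)^{p-1}.\qedhere
\]
\end{proof}

\subsection{The linearised operator}

Let $\cT$ be the space of functions in $C_c^\infty(\R^N)$ which are constant near $0$ in case (a), and which vanish near $\{|x|\le r_0\}$ in case (b). The function $U$ is smooth in $\cO$, and there we set $\cL:=-\dv(A\nabla\,\cdot\,)-f'(U)$.

\begin{lemma}\label{l:lin}
The space $\cT$ is dense in $H$. The functions $\partial_iU$, $x\cdot\nabla U$ and $U$ belong to $H$, and for all $\phi\in H$,
\begin{equation}\label{ident}
Q(\partial_iU,\phi)=0,\quad Q(x\cdot\nabla U,\phi)=p\int_\cO f(U)\phi,\quad Q(U,\phi)=-\int_\cO U^pm'(U)\phi .
\end{equation}
Moreover,
\begin{equation}\label{second}
Q(\phi)\ge0\qquad\text{whenever }\int_\cO f(U)\phi=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|U'|\sim U$ at infinity, any $\phi\in H$ can be cut off at infinity. In case (b), a cut-off in the layer $s<|x|-r_0<2s$ satisfies $|\nabla U|^{p-2}|\nabla\chi_s|^2\le C$, so $\chi_s\phi\to\phi$ in $H$. In case (a), let $\bar\phi_s$ be the mean of $\phi$ on $B_{2s}\setminus B_s$. The weight is comparable to a constant on this annulus, so Poincar\'e's inequality gives $\bar\phi_s+\chi_s(\phi-\bar\phi_s)\to\phi$ in $H$. Mollification completes the proof of density.

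Differentiate the weak equations satisfied by $U(\cdot+se_i)$, $U(s\,\cdot)$ and $sU$ with respect to $s$. This gives \eqref{ident} for $\phi\in\cT$; it is legitimate because $\nabla\phi$ has compact support in $\cO$. Clearly $U\in H$. For $\zeta=\partial_iU$ or $\zeta=x\cdot\nabla U$, and $\chi\in C_c^\infty(\cO)$,
\[
Q(\chi\zeta)=\int\zeta^2A\nabla\chi\cdot\nabla\chi+\int\chi^2\zeta\,\cL\zeta .
\]
By Lemma \ref{l:shape}, the right side stays bounded along the above cut-offs. In case (a) the inner layer contributes $O(s^{N-2+p'})$. Since $\int U^{p-2}\zeta^2<\infty$, we get $\zeta\in H$, and \eqref{ident} extends to $H$.

The functionals $\int|\nabla u|^p$ and $\int F(u)$ are $C^2$ near $U$ along finite-dimensional subspaces of $\cT$. The second order condition for a constrained minimum gives \eqref{second} in $\cT$, and then in $H$ by density.
\end{proof}

By Poho\v zaev's identity \cite[Proposition 3.1]{AMM}, $\int F(U)>0$. Hence
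\begin{equation}\label{neg}
Q(x\cdot\nabla U)=-pN\int F(U)<0 .
\end{equation}
Together with \eqref{second}, this shows that $Q$ has Morse index one.

We shall also use Picone's inequality. If $z>0$ solves $\cL z=0$ in an open set $D\subset\cO$, and $\phi$ lies in the closure of $C_c^\infty(D)$ in $H$, then
\begin{equation}\label{picone}
Q(\phi)\ge\int_Dz^2A\nabla(\phi/z)\cdot\nabla(\phi/z).
\end{equation}
Indeed, equality holds for $\phi\in C_c^\infty(D)$, and Fatou's lemma applies.

\subsection{The kernel}

Let $\phi$ be in the kernel of $Q$ and orthogonal in $H$ to all $\partial_iU$. We must show that $\phi=0$.

\emph{Step 1: $\phi$ is radial.} Let $\phi_e$ be the odd part of $\phi$ with respect to the hyperplane $\{x\cdot e=0\}$. It lies in the kernel. It is a limit of odd elements of $\cT$, and these vanish near $\{|x|\le r_0\}$. So \eqref{picone} applies to its restriction to $D=\cO\cap\{x\cdot e>0\}$, with $z=-\partial_eU$. Thus $\phi_e$ is a multiple of $\partial_eU$, and it vanishes by orthogonality. Since $e$ is arbitrary, $\phi$ is radial.

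Assume from now on that $\phi\ne0$. It solves a regular linear ODE on $(r_0,\infty)$, so its zeros are simple.

\emph{Step 2: $\phi$ has exactly one zero.} If it had none, \eqref{picone} with $z=|\phi|$ and $D=\cO$ would make $\partial_1U$ a multiple of $\phi$, which is absurd. Suppose it has two zeros $r_1<r_2$. Then $Q$ vanishes on the span of $\phi1_{\{r<r_1\}}$ and $\phi1_{\{r_1<r<r_2\}}$. Choose $\zeta\ne0$ in this span with $\int_\cO f(U)\zeta=0$. By \eqref{second}, $\zeta$ minimises $Q$ under this constraint, so $\cL\zeta$ is a multiple of $f(U)$. As $\zeta=0$ for $r>r_2$, the multiple is zero. Then $\zeta=0$ by ODE uniqueness, a contradiction.

\emph{Step 3: location of the zero.} Let $r_1$ be the zero and $s_1:=U(r_1)<b'$. We may assume that $\phi>0$ for $r<r_1$. Write $\phi=\phi^+-\phi^-$. Integration by parts in $\{r>r_1\}$ and density give, for all radial $\zeta\in H$,
\[
Q(\phi^+,\zeta)=Q(\phi^-,\zeta)=-\alpha\,\zeta(r_1),\qquad
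\alpha:=(p-1)|\partial B_{r_1}|\,|U'(r_1)|^{p-2}|\phi'(r_1)|>0 .
\]
Taking $\zeta=rU'$ and $\zeta=U$ and using \eqref{ident}, we obtain
\[
\int_\cO f(U)\phi^->0,\qquad\int_\cO U^pm'(U)\phi^+>0 .
\]
The first inequality gives $s_1>b$, so $m(s_1)>0$. The second shows that $m'$ is positive somewhere above $s_1$, so $m'(s_1)>0$.

\emph{Step 4: conclusion.} Let $\vartheta:=s_1m'(s_1)/m(s_1)>0$ and $J(s):=sm'(s)-\vartheta m(s)$. Then $J(0^+)>0$ and $J(s_1)=0$. In case \eqref{g2}, $J$ is strictly monotone. In case \eqref{g1}, $J(b')<0$, and $J$ is a combination of three powers, so it has at most two positive zeros counted with multiplicity. In both cases $J>0$ on $(0,s_1)$ and $J<0$ on $(s_1,b')$. Hence $\int_\cO U^{p-1}J(U)\phi<0$. But this integral vanishes by \eqref{ident}. This contradiction proves Theorem \ref{t:nondeg}.\qed

\section{Coercivity for differences of solutions}\label{s:secant}

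\subsection{Choice of the constraints}

By \eqref{neg} and density, there is a radial $\psi\in\cT$ with $Q(\psi)=-1$. Fix a nonzero $\chi\in C_c^\infty(r_0,\infty)$ with $\chi\ge0$, and put
\[
Z_0:=\dv(A\nabla\psi)+f'(U)\psi,\qquad Z_i:=x_i\chi(|x|)\quad(1\le i\le N),\qquad Z:=(Z_0,\dots,Z_N).
\]
These functions belong to $C^1_c(\R^N)$ and are linearly independent. In case (b) they are supported in $\cO$. With $e_0:=(1,0,\dots,0)\in\R^{N+1}$ and some $\beta>0$, we have
\begin{equation}\label{Z}
\int Z_0\phi=-Q(\psi,\phi)\quad(\phi\in H),\qquad\int Z\psi=e_0,\qquad\int Z_i\,\partial_nU=-\beta\delta_{in}\quad(1\le i,n\le N).
\end{equation}

\begin{corollary}\label{c:pos}
If $\phi\in H\setminus\{0\}$ and $\int Z\phi=0$, then $Q(\phi)>0$.
\end{corollary}

\begin{proof}
Since the Morse index is one, $Q\ge0$ on the hyperplane $\{Q(\psi,\cdot)=0\}$. If $Q(\phi)=0$, then $\phi$ is $Q$-orthogonal to this hyperplane and to $\psi$, so it lies in the kernel. Theorem \ref{t:nondeg} and \eqref{Z} give $\phi=0$.
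\end{proof}

\subsection{The local estimate}

Let $\pi$ be either of the probability measures $ds$ and $2(1-s)\,ds$ on $[0,1]$. Given two functions $u,v$, set
\[
u_s:=u+s(v-u),\qquad\cA:=\int_0^1Da(\nabla u_s)\,d\pi(s),\qquad\omega:=(|\nabla u|+|\nabla v|)^{p-2}.
\]
For every $p>1$, the eigenvalues of the symmetric matrix $\cA$ are comparable to $\omega$, with constants depending only on $p$. When $p<2$ we use the convention $\infty\cdot0=0$.

\begin{lemma}\label{l:local}
For every sufficiently large $R$ there are $\delta_0,\kappa,K>0$ with the following property. Let $u,v\in C^1(\overline{B_R})$ and $\gamma\in L^\infty(B_R)$ satisfy
\[
\|u-U\|_{C^1(\overline{B_R})},\ \ \|v-U\|_{C^1(\overline{B_R})},\ \ \|\Delta_pu+f(U)\|_{L^\infty(B_R)},\ \ \|\gamma+f'(U)\|_{L^\infty(B_R)}\ \le\ \delta_0 .
\]
Set $Q_R(\phi):=\int_{B_R}\cA\nabla\phi\cdot\nabla\phi+\gamma\phi^2$. Then $Q_R(\psi)\le-\frac12$, and
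\begin{equation}\label{local}
Q_R(\phi)\ge\kappa\int_{B_R}\big(\omega|\nabla\phi|^2+U^{p-2}\phi^2\big)-K\Big|\int Z\phi\Big|^2
\end{equation}
for all $\phi\in C^1(\overline{B_R})$ with $\int_{B_R}\omega|\nabla\phi|^2<\infty$.
\end{lemma}

No boundary condition is imposed on $\phi$. This will allow us to add up the estimate over any number of bumps.

\begin{proof}
Take $R$ so large that $B_R$ contains the supports of $Z$ and $\psi$. The bound on $Q_R(\psi)$ holds for small $\delta_0$, because $\nabla\psi$ has compact support in $\cO$.

Choose $c_0>0$ and a compact set $D$ such that $-f'(U)\ge2c_0U^{p-2}$ outside $D$. In case (a), $D$ is a ball. In case (b) we can take $D\subset\cO$, since $f'(b')<0$.

Suppose that \eqref{local} fails for a sequence $R_n\to\infty$. Then we find $u_n,v_n,\gamma_n$ satisfying the hypotheses with $\delta_0\le\min\{1/n,\,c_0\inf_{B_{R_n}}U^{p-2}\}$, and functions $\phi_n$ such that
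\[
\int_{B_{R_n}}\omega_n|\nabla\phi_n|^2+U^{p-2}\phi_n^2=1,\qquad Q_{R_n}(\phi_n)+n\Big|\int Z\phi_n\Big|^2\le\frac1n .
\]
Since $\gamma_n\ge c_0U^{p-2}$ outside $D$,
\begin{equation}\label{garding}
Q_{R_n}(\phi_n)\ge c-C\int_D\phi_n^2 .
\end{equation}
In particular $\int Z\phi_n\to0$. Along a subsequence, $\phi_n\rightharpoonup\phi$ in $L^2_{loc}(\R^N)$ and in $W^{1,2}_{loc}(\cO)$. By lower semicontinuity $\phi\in H$, and $\int Z\phi=0$.

We claim that $\phi_n\to\phi$ in $L^2(D)$. In case (b) this is Rellich's theorem. The same is true in case (a) when $p\le2$, since then $\omega_n\ge c$ on $D$. In case (a) with $p>2$, we must exclude concentration at the origin. Near the origin, $-\Delta_pu_n\ge c_1>0$. Test this inequality with $\chi_r\phi_n^2$, where $\chi_r$ is a cut-off function equal to $1$ on $B_r$ and supported in $B_{2r}$:
\[
c_1\int_{B_r}\phi_n^2\le2\int_{B_{2r}}|\nabla u_n|^{p-1}|\phi_n||\nabla\phi_n|+\frac Cr\int_{B_{2r}\setminus B_r}|\nabla u_n|^{p-1}\phi_n^2 .
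\]
As $|\nabla u_n|^{p-2}\le\omega_n$, the first term on the right is at most $C\sup_{B_{2r}}|\nabla u_n|^{p/2}$. On the annulus, $\phi_n\to\phi$ in $L^2$ and $|\nabla U|^{p-1}\le Cr$. Therefore
\[
\limsup_{n\to\infty}\int_{B_r}\phi_n^2\le Cr^{p'/2}+C\int_{B_{2r}}\phi^2 .
\]
The right side tends to $0$ with $r$, and the claim follows.

All terms of $Q_{R_n}(\phi_n)$ other than $\int_D\gamma_n\phi_n^2$ are nonnegative, and $\cA_n\to A$ locally uniformly in $\cO$. Hence $Q(\phi)\le\liminf Q_{R_n}(\phi_n)\le0$. By Corollary \ref{c:pos}, $\phi=0$ in $\cO$. Then \eqref{garding} gives $\liminf Q_{R_n}(\phi_n)\ge c>0$, a contradiction.
\end{proof}

\subsection{The global estimate}\label{s:global}

We now work in the setting of Theorem \ref{t:red}. The constants $\sigma,R,\delta,\rho,\tau,L$ are chosen in this order, and none of them depends on $k$.

Choose $0<\sigma<\frac12\min_{\cU}U(0)$ so that
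\begin{equation}\label{sigma}
|g'(s)|\le\tfrac12(p-1)w_0s^{p-2}\qquad\text{for }0<s\le\sigma .
\end{equation}
Choose $R$ so that Lemma \ref{l:local} applies to every $U\in\cU$ and $U(R)<\sigma/2$. For a configuration $y$ we write
\[
d_y(x):=\min_j|x-y_j|,\qquad\Omega_y:=\{d_y>R\}.
\]
We denote by $Z^j$ and $\psi^j$ the functions $Z$ and $\psi$ of the groundstate $U_j$, translated to the point $y_j$.

We say that $v\in W^{1,p}(\R^N)$ is \emph{near $y$} if
\[
0\le v\le\sigma\ \text{ in }\Omega_y,\qquad\|v(\cdot+y_j)-U_j\|_{C^1(\overline{B_R})}\le\delta\ \text{ for all }j .
\]
Here $\delta<\frac12\min_\cU U(R)$ is small compared with $\delta_0$. Consider the projected equation
\begin{equation}\label{proj}
-\Delta_pu+Wu^{p-1}-g(u)=\sum_j\lambda_j\cdot Z^j,\qquad\lambda_j=(\lambda_{j0},\dots,\lambda_{jN})\in\R^{N+1}.
\end{equation}
A solution $(u,\lambda)$ with $u\in W^{1,p}(\R^N)$ is called \emph{small} if
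\[
0\le u\le\sigma\ \text{ in }\Omega_y,\qquad\|u(\cdot+y_j)-U_j\|_{L^\infty(B_R)}\le\rho,\qquad|\lambda_j|\le\rho\ \text{ for all }j .
\]
Small solutions obey a uniform $C^{1,\alpha}$ bound, by Lemma \ref{a:reg}. By interpolation, if $\rho$ is small they are near $y$, even with $\delta/2$ in place of $\delta$. The maximum principle gives $u\le\frac34\sigma$ in $\Omega_y$. Since $u$ is bounded below on the supports of the $Z^j$, we have $|\Delta_pu|\le Cu^{p-1}$ in $\R^N$. Lemmas \ref{a:reg} and \ref{a:decay} then give
\begin{equation}\label{decay}
u\ge C^{-1}e^{-Cd_y},\qquad u+|\nabla u|\le Ce^{-d_y/C}.
\end{equation}

Let $(u,\lambda)$ be a small solution and let $v$ be near $y$. Define
\begin{gather*}
\gamma:=\int_0^1\big((p-1)Wu_s^{p-2}-g'(u_s)\big)d\pi(s),\qquad
\cQ(\phi,\zeta):=\int\cA\nabla\phi\cdot\nabla\zeta+\gamma\phi\zeta,\\
\|\phi\|_{u,v}^2:=\int\omega|\nabla\phi|^2+(u+v)^{p-2}\phi^2 .
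\end{gather*}
We write $\cQ_1$ when $\pi=ds$ and $\cQ_2$ when $\pi=2(1-s)ds$. Taylor's formula gives the exact identities
\begin{align}
\langle\cE_W'(v)-\cE_W'(u),\zeta\rangle&=\cQ_1(v-u,\zeta),\label{T1}\\
\cE_W(v)-\cE_W(u)-\sum_j\lambda_j\cdot\int Z^j(v-u)&=\tfrac12\cQ_2(v-u).\label{T2}
\end{align}
By \eqref{sigma}, $\gamma\sim(u+v)^{p-2}$ in $\Omega_y$. If $\delta,\rho$ are small, $L$ is large and $y$ is $L$-admissible, then Lemma \ref{l:local} applies on each ball $B_R(y_j)$. Adding up, we obtain for $\cQ=\cQ_1,\cQ_2$
\begin{equation}\label{coercive}
c\|\phi\|_{u,v}^2-K\sum_j\Big|\int Z^j\phi\Big|^2\le\cQ(\phi)\le C\|\phi\|_{u,v}^2 .
\end{equation}
This holds for $\phi=v-u$, and also for $v-u$ plus any linear combination of the $\psi^j$.

\section{Proof of Theorem \ref{t:red}: the reduction}\label{s:red}

\subsection{The projected problem}

For $t\in[-\tau,\tau]^k$ we impose the constraints
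\begin{equation}\label{constr}
\int Z^j\big(u-U_j(\cdot-y_j)\big)=t_je_0,\qquad j=1,\dots,k .
\end{equation}

\begin{proposition}\label{p:exist}
If $\rho$ is small, there are $\tau,L>0$ such that, for every $L$-admissible $y$ and every $t\in[-\tau,\tau]^k$, problem \eqref{proj}, \eqref{constr} has exactly one small solution $(u_{y,t},\lambda(y,t))$. Moreover,
\begin{equation}\label{minimal}
\Phi(y,t):=\cE_W(u_{y,t})\le\cE_W(v)\qquad\text{for all $v$ near $y$ satisfying \eqref{constr}.}
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be a small solution, and let $v$ be near $y$ with the same constraints. Then $\int Z^j(v-u)=0$, so \eqref{T2} and \eqref{coercive} give $\cE_W(v)>\cE_W(u)$ unless $v=u$. This proves uniqueness and \eqref{minimal}. We turn to existence.

\emph{Step 1: a compact map.} Let $X$ be the closed ball of radius $\rho$ in $(C(\overline{B_R})\times\R^{N+1})^k$, with the maximum norm. Set $g_\sigma(s):=g(\min\{s^+,\sigma\})$. For $(z,\lambda)\in X$, let $u\in W^{1,p}(\R^N)$ solve
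\begin{equation}\label{aux}
-\Delta_pu+W|u|^{p-2}u-1_{\Omega_y}g_\sigma(u)=\sum_j\Big(\big(1_{B_R}\,g(U_j+z_j)\big)(\cdot-y_j)+\lambda_j\cdot Z^j\Big).
\end{equation}
By \eqref{sigma}, the left side is the derivative of a strictly convex coercive functional. So $u$ exists and is unique, and the weak comparison principle holds. Since $g>0$ on $(0,U_j(0)]$, the right side is nonnegative for small $\rho$. Hence $0\le u\le C$. By Lemmas \ref{a:reg} and \ref{a:decay}, $u$ obeys a uniform $C^{1,\alpha}$ bound and the upper bound in \eqref{decay}. Therefore
\[
\cF(z,\lambda):=\Big(z_j+U_j-u(\cdot+y_j),\ \int Z^jz_j(\cdot-y_j)-t_je_0\Big)_{j=1,\dots,k}
\]
is a continuous compact perturbation of the identity on $X$. At a zero of $\cF$ we have $u<\sigma$ on $\partial\Omega_y$, and hence in $\Omega_y$. So a zero of $\cF$ is a small solution of \eqref{proj}, \eqref{constr}.

\emph{Step 2: one bump.} Let $\cF_U$ be this map for one bump $U\in\cU$, with $y=0$, $t=0$ and $W\equiv\eps$. Then $\cF_U(0)=0$, the corresponding solution of \eqref{aux} being $U$. We claim that $\cF_U$ is injective if $\rho$ is small.

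Let $(z,\lambda)$ and $(\tilde z,\tilde\lambda)$ have the same image, let $u,\tilde u$ be the solutions of \eqref{aux}, and put $\phi=\tilde u-u$. Then $\phi=\tilde z-z$ in $B_R$ and $\int Z\phi=0$. Subtracting the equations gives
\[
-\dv(\cA\nabla\phi)+\gamma\phi=(\tilde\lambda-\lambda)\cdot Z,
\]
where $\gamma>0$ outside $B_R$ and, in $B_R$,
\[
\gamma=\int_0^1\big((p-1)\eps(u+s\phi)^{p-2}-g'(U+z+s\phi)\big)ds .
\]
As $\rho\to0$, both $u$ and $\tilde u$ tend to $U$ in $C^1(\overline{B_R})$. So Lemma \ref{l:local} applies for small $\rho$. Testing with $\phi$ gives $\phi=0$, and then $z=\tilde z$ and $\lambda=\tilde\lambda$.

We now fix $\rho$. By Lemma \ref{a:degree}, $\cF_U$ has odd degree. Since it is proper and vanishes only at $0$, there is $\mu_0>0$ such that $\|\cF_U\|\ge\mu_0$ on the boundary of its domain, for all $U\in\cU$.

\emph{Step 3: many bumps.} The product $\cF^0:=\cF_{U_1}\times\dots\times\cF_{U_k}$ has odd degree, and $\|\cF^0\|\ge\mu_0$ on $\partial X$. We claim that
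\begin{equation}\label{close}
\sup_X\|\cF-\cF^0\|\le\tau+o(1)\qquad\text{as }L\to\infty,
\end{equation}
uniformly in $k$, $y$ and $W$. Take any sequence of data with $L_n\to\infty$, and any index $j=j_n$. We may assume that the label of $y_j$ is fixed, and that the $j$-th source term in \eqref{aux}, translated to the origin, converges weakly-$*$ in $L^\infty$. Along a subsequence, $u_n(\cdot+y_j^n)$ and the one-bump solution with the same $(z_j^n,\lambda_j^n)$ both converge in $C^1_{loc}$. The limits decay exponentially and solve the same strictly monotone equation, so they coincide. This proves \eqref{close}.

With $\tau=\mu_0/2$ and $L$ large, the linear homotopy from $\cF^0$ to $\cF$ has no zero on $\partial X$. Hence $\cF$ has a zero.
\end{proof}

Compactness, \eqref{decay} and uniqueness have two further consequences.
\begin{itemize}
\item[(C1)] $u_{y,t}$ depends continuously on $(y,t)$ in $W^{1,p}(\R^N)\cap W^{1,\infty}(\R^N)$, and $\lambda(y,t)$ is continuous.
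\item[(C2)] Let $(U^t,\lambda^t)$ be the small solution for one bump $U$ at the origin with $W\equiv\eps$; thus $U^0=U$ and $\lambda^0=0$. Suppose that $y^n$ is $L_n$-admissible for $W_n$ with $L_n\to\infty$, that $y_j^n$ has label $U$, and that $t_j^n\to t$. Then $u_{y^n,t^n}(\cdot+y_j^n)\to U^t$ in $C^1_{loc}$, and $\lambda_j(y^n,t^n)\to\lambda^t$.
\end{itemize}

\subsection{The reduced energy}

\begin{lemma}\label{l:C1}
The function $\Phi(y,t)$ is of class $C^1$, with
\begin{equation}\label{grad}
\partial_{t_j}\Phi=\lambda_{j0},\qquad\nabla_{y_j}\Phi=-\int(\lambda_j\cdot Z^j)\nabla u_{y,t}.
\end{equation}
It is strictly concave in $t$. More precisely,
\begin{equation}\label{concave}
\sum_j\big(\lambda_{j0}(y,\tilde t)-\lambda_{j0}(y,t)\big)(\tilde t_j-t_j)\le-\tfrac12|\tilde t-t|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=u_{y,t}$, $\tilde u=u_{\tilde y,\tilde t}$ and $\phi=\tilde u-u$, and let $s:=|\tilde y-y|+|\tilde t-t|\to0$. A tilde refers to the parameters $(\tilde y,\tilde t)$. By (C1), $\tilde u$ is near $y$. By \eqref{constr},
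\[
\int Z^j\phi=(\tilde t_j-t_j)e_0+\int(Z^j-\tilde Z^j)\tilde u=(\tilde t_j-t_j)e_0-\int Z^j\,(\tilde y_j-y_j)\cdot\nabla u+o(s).
\]
In particular $\int Z^j\phi=O(s)$. By \eqref{T1} and (C1),
\[
\cQ_1(\phi)=\sum_j(\tilde\lambda_j-\lambda_j)\cdot\int Z^j\phi+\sum_j\tilde\lambda_j\cdot\int(\tilde Z^j-Z^j)\phi=o(s).
\]
Then \eqref{coercive} gives $\|\phi\|_{u,\tilde u}^2=o(s)$, and so $\cQ_2(\phi)=o(s)$. Now \eqref{T2} gives \eqref{grad}. The derivatives are continuous by (C1).

Next let $\tilde y=y$, with $\tilde t$ arbitrary, and put $\Psi:=\sum_j(\tilde t_j-t_j)\psi^j$. Then $\int Z^j(\phi-\Psi)=0$ for all $j$. Hence $\cQ_1(\phi,\phi-\Psi)=0$ by \eqref{T1}, and $\cQ_1(\phi-\Psi)\ge0$ by \eqref{coercive}. It follows from Lemma \ref{l:local} that
\[
\cQ_1(\phi)=\cQ_1(\Psi)-\cQ_1(\phi-\Psi)\le-\tfrac12|\tilde t-t|^2 .
\]
By \eqref{T1}, $\cQ_1(\phi)$ equals the left side of \eqref{concave}.
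\end{proof}

For one bump and $W\equiv\eps$, \eqref{concave} gives $t\lambda_0^t\le-t^2/2$. By (C2), after increasing $L$ we have $t_j\lambda_{j0}(y,t)<0$ whenever $|t_j|=\tau$. So $\Phi(y,\cdot)$ has a unique maximum point $t(y)$. This point is interior and depends continuously on $y$. We define
\[
u_y:=u_{y,t(y)},\qquad\Phi(y):=\max_t\Phi(y,t)=\cE_W(u_y).
\]

\emph{Proof of (i).} The function $\Phi$ is the maximum of a $C^1$ family with a unique maximiser. So it is $C^1$, and its gradient is given by \eqref{grad} at $t=t(y)$, where $\lambda_{j0}=0$. By \eqref{Z}, the matrix $(\int Z^j_i\partial_nu_y)_{1\le i,n\le N}$ is invertible, $\delta$ being small. Hence $\nabla\Phi(y)=0$ if and only if $\lambda=0$.

\emph{Proof of (ii).} By exponential decay, the sum of the tails of the other bumps on $B_{L}(\bar y_j)$ tends to zero as $L\to\infty$, uniformly in $k$. The same holds for the whole sum outside these balls. So, for $\theta$ small and $L$ large, the map
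\[
\xi\mapsto\Big(\int Z_i\,u(\cdot+\bar y_j+\xi)\Big)_{1\le i\le N},\qquad|\xi|\le1,
\]
formed with the functions $Z_i$ of $U_j$, is uniformly close to $\xi\mapsto(\int Z_iU_j(\cdot+\xi))_i$. The latter has a nondegenerate zero at $0$, by \eqref{Z}. By Brouwer degree, the former has a zero $\xi_j$ as close to $0$ as we wish. With $y_j=\bar y_j+\xi_j$, the configuration $y$ is $L$-admissible and $(u,0)$ is a small solution satisfying \eqref{constr} for some $t\in(-\tau,\tau)^k$. So $u=u_{y,t}$. Since $\lambda=0$, we have $t=t(y)$ and $\nabla\Phi(y)=0$.

\emph{Proof of (iii).} Apply (C2) with $t^n=t(y^n)$. The limit satisfies $\lambda_0^t=0$, so $t=0$ and $U^t=U$. Together with \eqref{decay}, this gives the uniform convergence.

\subsection{Interaction estimates}

\emph{Proof of (iv).} Write $t(y)=(t',t'')$, and let $u'=u_{y',t'}$ and $u''=u_{y'',t''}$. By \eqref{decay}, if $L$ is large then $u''<u'$ on the balls of radius $R$ around the points of $y'$, and $u'<u''$ on those around the points of $y''$. Thus $\max\{u',u''\}$ is near $y$ and satisfies \eqref{constr} with $t=t(y)$. By \eqref{minimal} and \eqref{lattice},
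\[
\Phi(y)\le\cE_W(\max\{u',u''\})\le\Phi(y')+\Phi(y'')-\cE_W(v),\qquad v:=\min\{u',u''\}.
\]
We have $v\le\sigma$ everywhere. By \eqref{sigma} and the lower bound in \eqref{decay},
\[
\cE_W(v)\ge\frac{w_0}{2p}\int v^p\ge C^{-1}e^{-Cd}.
\]
This is the first inequality in \eqref{attract}.

For the second, let $u=u_{y,t}$ with $t=(t(y'),t(y''))$. Define cut-off functions by
\[
\chi':=\min\{1,(d_{y''}-d/2)^+\},\qquad\chi'':=\min\{1,(d/2-d_{y''})^+\}.
\]
Then $\chi'u$ and $\chi''u$ are admissible in \eqref{minimal} for $(y',t(y'))$ and $(y'',t(y''))$ respectively. Therefore
\[
\Phi(y')+\Phi(y'')\le\cE_W(\chi'u)+\cE_W(\chi''u)\le\cE_W(u)+C\int_{\{|d_{y''}-d/2|\le1\}}\big(|\nabla u|^p+u^p\big).
\]
The last domain of integration has measure at most $Ck''d^N$, and $d_y\ge d/2-1$ there. Since $\cE_W(u)\le\Phi(y)$, the conclusion follows from \eqref{decay}. Theorem \ref{t:red} is proved.\qed

\medskip
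We also need to know how the energy of one bump depends on the potential.

\begin{lemma}\label{l:one}
Let $\xi\in\R^N$ be an $L$-admissible one-point configuration with label $U$ and parameter $\eps$, and let $E:=\cE_\eps(U)$. Then
\[
\frac1p\int(W-\eps)\underline u^p\le\Phi(\xi)-E\le\frac1p\int(W-\eps)\overline u^p,
\]
where $\underline u$ and $\overline u$ lie between $C^{-1}e^{-C|x-\xi|}$ and $Ce^{-|x-\xi|/C}$.
\end{lemma}

\begin{proof}
Take $\underline u=u_{\xi,0}$. Then $\Phi(\xi)\ge\cE_W(\underline u)$, and $\cE_\eps(\underline u)\ge E$ by \eqref{minimal} for the constant potential. Take $\overline u=U^t(\cdot-\xi)$ with $t=t(\xi)$. Then $\Phi(\xi)\le\cE_W(\overline u)$ by \eqref{minimal}. Also $\cE_\eps(\overline u)\le E$, because $t=0$ is the maximum point for the constant potential.
\end{proof}

\section{Proof of Theorems \ref{t:peaks} and \ref{t:cluster}: semiclassical states}\label{s:semi}

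The rescaling $x\mapsto hx$ turns \eqref{Sh} into \eqref{PW} with $W(x)=V(hx)$. We work in the rescaled variables throughout.

\subsection{A force identity}

Fix a small $r>0$ such that the closed balls of radius $4r$ around the $P_j$ are disjoint, $V$ is $C^1$ on them, and they contain no other critical point of $V$. Let $\chi_j$ be a cut-off function equal to $1$ on $B_{2r/h}(P_j/h)$, supported in $B_{3r/h}(P_j/h)$, with $|\nabla\chi_j|\le1$. Put
\[
T(u):=|\nabla u|^{p-2}\nabla u\otimes\nabla u-\Big(\frac1p|\nabla u|^p+\frac1pWu^p-G(u)\Big)I .
\]
By Lemma \ref{a:stress}, every bounded solution of \eqref{proj} with $hy_j\in\overline{B_r(P_j)}$ for all $j$ satisfies
\begin{equation}\label{force}
-\int(\lambda_j\cdot Z^j)\nabla u=\frac hp\int\chi_j\nabla V(hx)u^p-\int T(u)\nabla\chi_j .
\end{equation}
For small solutions, the last term is $O(e^{-c/h})$ by \eqref{decay}.

\subsection{Existence}

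If $r$ and then $h$ are small, all configurations with $hy_j\in\overline{B_r(P_j)}$ are $L'$-admissible, with $L'$ as large as we wish. By \eqref{grad}, \eqref{force} and \eqref{decay},
\[
\frac ph\nabla_{y_j}\Phi(y)=\Big(\int\chi_ju_y^p\Big)\nabla V(hy_j)+o(1)\qquad\text{as }h\to0,
\]
uniformly in such $y$, and $\int\chi_ju_y^p\sim1$. Hence the degree of $\nabla\Phi$ on this product of balls is the product of the local degrees of $\nabla V$, which is nonzero. So $\Phi$ has a critical point there. Parts (i) and (iii) of Theorem \ref{t:red} give Theorem \ref{t:peaks}(i).

\subsection{Uniqueness}

We compare the force identities of two solutions, as is done for $p=2$ in \cite{Gr,CLL}. Suppose that Theorem \ref{t:peaks}(ii) fails. Then there are $h=h_n\to0$ and solutions $u_n\ne v_n$ which satisfy \eqref{peaks} with $\eta=\eta_n\to0$. For large $n$, each of them is a small solution, with $\lambda=0$, for its own configuration. When we discuss the $j$-th peak, we translate so that $P_j=0$. We write $U=U_j$ and $M=D^2V(0)$.

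\emph{Step 1: location of the peaks.} Let $\xi_n$ be the rescaled centre of the $j$-th peak of $u_n$. Then $h\xi_n\to0$ and $u_n(\cdot+\xi_n)\to U$ in $C^1_{loc}$. We have $\nabla V(x)=Mx+o(|x|)$ as $x\to0$. So \eqref{force} and \eqref{decay} give
\[
M\int\chi_j\,x\,u_n^p=o(1+|\xi_n|).
\]
Since $U$ is radial, the integral equals $\xi_n\int U^p+o(1+|\xi_n|)$. As $M$ is invertible, $\xi_n\to0$. The same holds for $v_n$. Thus $u_n$ and $v_n$ are small solutions for the same configuration $(P_j/h)_j$, and both tend to $U$ in $C^1_{loc}$.

\emph{Step 2: the normalised difference.} Let $\nu_n:=\|v_n-u_n\|_{u_n,v_n}$ and $\phi_n:=(v_n-u_n)/\nu_n$. By \eqref{T1}, $\cQ_1(\phi_n,\zeta)=0$ for all test functions $\zeta$, including $\zeta=\phi_n$. So \eqref{coercive} gives
\begin{equation}\label{nontrivial}
\sum_j\Big|\int Z^j\phi_n\Big|^2\ge c>0 .
\end{equation}
Around the $j$-th peak, a subsequence of $\phi_n$ converges weakly in $L^2_{loc}(\R^N)$ and in $W^{1,2}_{loc}(\cO)$ to some $\phi$ with $\phi|_\cO\in H$. Passing to the limit with $\zeta\in\cT$ shows that $\phi$ is in the kernel of $Q$. So $\phi=\mathbf a_j\cdot\nabla U$ in $\cO$ for some $\mathbf a_j\in\R^N$.

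If $r_0>0$, take $\zeta\in C_c^\infty(B_{r_0})$. In this case $p>2$, so $\omega_n\to0$ uniformly in $B_{r_0}$ and
\[
\Big|\int\cA_n\nabla\phi_n\cdot\nabla\zeta\Big|\le C\Big(\int\omega_n|\nabla\zeta|^2\Big)^{1/2}\to0 .
\]
It follows that $f'(b')\phi=0$ in $B_{r_0}$. In all cases, then, $\phi=\mathbf a_j\cdot\nabla U$ almost everywhere in $\R^N$.

\emph{Step 3: difference of the forces.} Subtracting the identities \eqref{force} gives
\begin{equation}\label{forcediff}
\int\chi_j\,\frac{\nabla V(hx)}h\,\frac{v_n^p-u_n^p}{p\,\nu_n}=\frac1{h^2\nu_n}\int\big(T(v_n)-T(u_n)\big)\nabla\chi_j .
\end{equation}
We have
\[
\nu_n^{-1}|T(v_n)-T(u_n)|\le C(|\nabla u_n|+|\nabla v_n|)^{p-1}|\nabla\phi_n|+C(u_n+v_n)^{p-1}|\phi_n| .
\]
By the Cauchy--Schwarz inequality, $\|\phi_n\|_{u_n,v_n}=1$ and \eqref{decay}, the right side of \eqref{forcediff} is $O(h^{-2}e^{-c/h})$. In the same way, the region $|x|>S$ contributes to the left side at most
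\[
C\Big(\int_{|x|>S}\chi_j|x|^2(u_n+v_n)^p\Big)^{1/2},
\]
which tends to zero as $S\to\infty$, uniformly in $n$. We can therefore pass to the limit:
\[
0=M\int x\,U^{p-1}\,\mathbf a_j\cdot\nabla U=-\frac1p\Big(\int U^p\Big)M\mathbf a_j .
\]
Hence $\mathbf a_j=0$ for every $j$, which contradicts \eqref{nontrivial}. Theorem \ref{t:peaks} is proved.\qed

\subsection{Clusters}

We prove Theorem \ref{t:cluster} by maximising the reduced energy, as in \cite{KW}. Take $\cU=\{U\}$ and $E=\cE_\eps(U)$. Replace $\Lambda$ by $\{x\in\Lambda:V(x)>\eps-\eta\}$, with $\eta<1/(2L)$ so small that $V=\eps-\eta$ on the new boundary. For small $h$, the compact set
\[
Y_h:=\{y:\ hy_j\in\overline\Lambda,\ \ |y_i-y_j|\ge2L\ \ (i\ne j)\}
\]
consists of $L$-admissible configurations. Let $y$ maximise $\Phi$ on $Y_h$, and let $d$ be the least distance between its points ($d=\infty$ if $k=1$).

Choose $P\in\Lambda$ with $V(P)=\eps$. Consider $k$ points whose distances from $P/h$ and from each other are of order $h^{-1/2}$. By Lemma \ref{l:one} and the second inequality in \eqref{attract}, this configuration has energy at least $kE-o(1)$. Hence $\Phi(y)\ge kE-o(1)$. On the other hand, repeated use of the first inequality in \eqref{attract}, and then of Lemma \ref{l:one}, gives
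\[
\Phi(y)\le\sum_j\Phi(y_j)-C^{-1}e^{-Cd}\le kE-c\sum_j\big(\eps-V(hy_j)\big)-C^{-1}e^{-Cd}+o(1).
\]
So $d\to\infty$ and $V(hy_j)\to\eps$. For small $h$, $y$ is therefore an interior point of $Y_h$ and a critical point of $\Phi$. Parts (i) and (iii) of Theorem \ref{t:red} complete the proof.\qed

\section{Proof of Theorem \ref{t:infinite}: slowly decaying potentials}\label{s:inf}

Fix a groundstate $U$ of \eqref{Pe}, and let $\cU=\{U\}$ and $E=\cE_\eps(U)$. By \eqref{slow}, the negative part of $W-\eps$ has compact support. Lemma \ref{l:one} then shows that, for one bump and every $\mu>0$,
\begin{equation}\label{single}
\Phi(\xi)\to E\ \text{ as }|\xi|\to\infty,\qquad\Phi(\xi)\ge E+e^{-\mu|\xi|}\ \text{ for large }|\xi| .
\end{equation}
A $k$-bump solution satisfies $\int u_y^p\ge ck$, so the last assertion of the theorem follows from (i) or (ii).

\subsection{Potentials close to a constant}

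We use the induction on the number of bumps of \cite{CPS,AW}. Take $w_0=\eps/2$ and $w_1=2\eps$, and let $\kappa_*:=C^{-1}e^{-2CL}$, with $C$ as in \eqref{attract}. By Lemma \ref{l:one}, we can choose $\delta_*<\min\{\eps/2,1/L\}$ so that $\Phi(\xi)\le E+\kappa_*$ for all $\xi\in\R^N$. Set $M_0:=0$ and
\[
M_k:=\sup\{\Phi(y_1,\dots,y_k):\ |y_i-y_j|\ge2L\ \ (i\ne j)\}.
\]
This is finite by \eqref{attract}. We show by induction that $M_k$ is attained at an interior point.

Let $y'$ attain $M_{k-1}$; it is empty if $k=1$. By \eqref{attract}, and by \eqref{single} with $\mu<1/C$, for large $|\xi|$ we have
\[
\Phi(y',\xi)\ge M_{k-1}+E+e^{-\mu|\xi|}-C_{y'}e^{-|\xi|/C}>M_{k-1}+E .
\]
Hence $M_k>M_{k-1}+E$.

For every configuration $y$ in the supremum and every $j$, \eqref{attract} gives $\Phi(y)\le M_{k-1}+\Phi(y_j)$. By \eqref{single}, maximising sequences are therefore bounded, and $M_k$ is attained at some $y$. If $|y_i-y_j|=2L$ for some $i\ne j$, then \eqref{attract} gives
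\[
M_k\le M_{k-1}+\Phi(y_j)-\kappa_*\le M_{k-1}+E,
\]
a contradiction. So $y$ is interior, and $u_y$ solves \eqref{PW}. This proves (i).

\subsection{Radial potentials}

As in \cite{WY}, let $y(r)$ be the regular $k$-gon of radius $r$ centred at the origin in the $(x_1,x_2)$-plane. Its side is $d=2r\sin(\pi/k)$. Let $r_k$ be the radius for which $d=2L$. Since $r_k\to\infty$, for large $k$ the configuration $y(r)$ is $L$-admissible for all $r\ge r_k$. Remove the vertices one at a time, in cyclic order. By \eqref{attract} and \eqref{single},
\[
\Phi(y(r_k))\le k(E+o(1))-(k-1)C^{-1}e^{-2CL}<kE
\]
for large $k$. Fix such a $k$. By the same two estimates, $\Phi(y(r))\to kE$ as $r\to\infty$. Moreover, with $\mu<2\sin(\pi/k)/C$,
\[
\Phi(y(r))\ge kE+ke^{-\mu r}-Cke^{-d/C}>kE\qquad\text{for large }r.
\]
So $r\mapsto\Phi(y(r))$ has a maximum at some $r>r_k$.

The constraints \eqref{constr} and the span of the $Z_i$ are invariant under orthogonal maps. By uniqueness in Proposition \ref{p:exist}, $\Phi$ is invariant under permutations of the points and under the simultaneous action of $O(N)$. The reflections which preserve the polygon and fix $y_j$ show that $\nabla_{y_j}\Phi(y(r))$ is parallel to $y_j$. The rotations of the polygon show that its radial component does not depend on $j$. Hence $\nabla\Phi(y(r))=0$ at the maximum. This proves (ii).\qed

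\appendix
\section{Auxiliary facts}

\begin{lemma}[\cite{DB,To,Tr}]\label{a:reg}
Let $u\in W^{1,p}(B_2)\cap L^\infty(B_2)$. If $|u|+|\Delta_pu|\le M$, then $\|u\|_{C^{1,\alpha}(B_1)}\le C$. If $u\ge0$ and $|\Delta_pu|\le Mu^{p-1}$, then $\sup_{B_1}u\le C\inf_{B_1}u$. The constants $\alpha$ and $C$ depend only on $N,p,M$.
\end{lemma}

\begin{lemma}\label{a:decay}
Let $0\le u\le M$ and $|\Delta_pu|\le M$ in $\R^N$. Assume that $\frac{w_0}2u^{p-1}\le\Delta_pu\le Mu^{p-1}$ in $\Omega_y$. Then $u+|\nabla u|\le Ce^{-d_y/C}$, where $C$ depends only on $N,p,M,w_0,R$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $N(p')^{p-1}\ell^{-p}\le w_0/2$. Let $B_\ell(x_0)\subset\Omega_y$ and $S=\sup_{B_\ell(x_0)}u$. The function $v=\frac S2\big(1+(|x-x_0|/\ell)^{p'}\big)$ satisfies $\Delta_pv\le\frac{w_0}2v^{p-1}$. By comparison, $u(x_0)\le S/2$. Iteration gives the bound on $u$. The gradient bound follows from Lemma \ref{a:reg}, applied to $u$ divided by its local supremum.
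\end{proof}

\begin{lemma}[see \cite{DMS}]\label{a:stress}
If $u\in C^1(\R^N)$ and $\Delta_pu\in L^\infty_{loc}$, then, in the sense of distributions,
\[
\dv\big(|\nabla u|^{p-2}\nabla u\otimes\nabla u-\tfrac1p|\nabla u|^pI\big)=(\Delta_pu)\nabla u .
\]
\end{lemma}

\begin{proof}
By convexity, $u$ minimises $\int\frac1p|\nabla v|^p+(\Delta_pu)v$ under compactly supported perturbations. Take $v(x)=u(x+sX(x))$ with $X\in C_c^\infty(\R^N;\R^N)$, change variables in the gradient term, and differentiate at $s=0$.
\end{proof}

\begin{lemma}[see \cite{De}]\label{a:degree}
Let $\cF$ be a continuous compact perturbation of the identity on a closed ball centred at the origin of a Banach space. If $\cF$ is injective and $\cF(0)=0$, then its Leray--Schauder degree at $0$ is odd.
\end{lemma}

\begin{proof}
The maps $\cF\big(\frac x{1+s}\big)-\cF\big(\frac{-sx}{1+s}\big)$, $0\le s\le1$, form an admissible homotopy from $\cF$ to an odd map. Borsuk's theorem applies.
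\end{proof}

\end{document}
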